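\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb H}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Non-Trace Type Formulas in Chaotic Systems: Failure of the Product Rule and the Periodic Orbit Weights on the Modular Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Densities of states weighted with a product of diagonal matrix elements, $\langle j|\hat A|j\rangle\langle j|\hat B|j\rangle$, were conjectured by Main and Wunner to have the periodic orbit weights $\langle A\rangle_p\langle B\rangle_p$. We show that this rule is false for chaotic systems in general, and we prove the formula that replaces it on the modular surface. For smooth functions of position that equal their phase space means $\bar A,\bar B$ far out in the cusp, the weight is $\langle A\rangle_p\langle B\rangle_p-(\langle A\rangle_p-\bar A)(\langle B\rangle_p-\bar B)$. More generally, a smooth function of several diagonal matrix elements enters the periodic orbit amplitudes only through its linearization at the phase space means. The result is unconditional, holds at every period, and has a power saving error term. We also show that the conjectured rule for general smooth functions fails on every compact manifold of negative curvature.
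\end{abstract}
\maketitle

\section{Introduction}
Periodic orbit theory writes the oscillating part of the density of states of a chaotic system as a sum over classical periodic orbits \cite{Gut90}. If each level is weighted with a diagonal matrix element $A_j=\langle j|\hat A|j\rangle$, the contribution of the orbit $p$ is multiplied by the mean $\langle A\rangle_p$ of the classical observable along that orbit \cite{Wil88,Eck92}. Both densities are traces, and both formulas have rigorous versions \cite{Zel92,Com99}.

This is no longer so for the density
\begin{equation}
 \rho^{(f)}(E)=\sum_j f(A_j,B_j,\dots)\,\delta(E-E_j)
\end{equation}
with a nonlinear function $f$. On the basis of numerical spectra, Main and Wunner \cite{MW} proposed the orbit weight $\langle A\rangle_p\langle B\rangle_p$ for a product of two matrix elements, and conjectured the weight $f(\langle A\rangle_p,\langle B\rangle_p,\dots)$ for any smooth $f$. We call this the {\em product rule}. Hortikar and Srednicki \cite{HS} derived it for products of any number of factors in chaotic systems. As they point out, their argument applies the semiclassical approximation at times far longer than those for which it has been justified.

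The rigorous work on products of matrix elements concerns the smooth part of the density, i.e., the quantum variance. For the modular surface this was bounded by Luo and Sarnak \cite{LS} and evaluated by Zhao \cite{Zhao} and by Sarnak and Zhao \cite{SZ}. Jung \cite{Jung} obtained bounds in windows of length $T^{1/3}$ around the wave number $T$. A periodic orbit, however, modulates the spectrum on a scale of order one, which such windows do not resolve. Oscillating spectral sums weighted with a single symmetric square $L$-value have been studied by Balkanova and Frolenkov \cite{BF}. To our knowledge, the periodic orbit amplitudes of a product of matrix elements have not been determined rigorously for any chaotic flow.

In this paper we determine them for the modular surface. With ${\bf A}=(A,B,\dots)$ and $\bar{\bf A}$ the phase space means, the weight of the orbit $p$ is
\begin{equation}
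 f(\bar{\bf A})+\nabla f(\bar{\bf A})\cdot(\langle{\bf A}\rangle_p-\bar{\bf A})\;,
\label{weight}
\end{equation}
which differs from the product rule at leading semiclassical order. The idea of the proof is to write one matrix element as a combination of eigenvalues of Hecke operators. These commute with the Hamiltonian, so the non-trace type sum becomes an average of true traces. Their classical sides contain long closed geodesics, whose contribution is small by Duke's equidistribution theorem \cite{Duke}, and geodesics from the cusp to itself, whose contribution cancels that of the continuous spectrum.

The paper is organized as follows. In Sec.~\ref{trace:sec} we describe the system, list the known results that we use, and estimate the traces containing a Hecke operator. In Sec.~\ref{nontrace:sec} we state and prove the non-trace type formulas for the modular surface, and then test the product rule on compact manifolds of negative curvature. Sec.~\ref{concl:sec} discusses the scope of the results.

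\section{Semiclassical trace formulas}
\label{trace:sec}
\subsection{The modular surface as a scaling system}
We consider free motion on $X=\Gamma\backslash\HH$, where $\Gamma={\rm PSL}_2(\mathbb Z)$, with area element $d\Omega=dx\,dy/y^2$. The bound states other than the constant are cusp forms. We take an orthonormal basis $u_j$ of joint eigenfunctions of the Laplacian and the Hecke operators, with eigenvalues $\frac14+t_j^2$ and $\lambda_j(n)$. The wave number $t_j>0$ is the scaling parameter, and the length of an orbit is its scaled action. There are $O(T^2)$ states with $t_j\le2T$.

Observables are real smooth $\Gamma$-invariant functions on $\HH$. We write
\[
 A_j=\int_XA|u_j|^2d\Omega\;,\qquad \bar A=\frac3\pi\int_XA\,d\Omega\;,\qquad\tilde A=A-\bar A\;.
\]
We call $A$ {\em admissible} if $\tilde A$ has compact support in $X$, and {\em centered} if in addition $\bar A=0$.

The label $p$ runs over oriented periodic orbits, repetitions included. An orbit with length $\ell_p$ and primitive length $\ell_p^0$ has the Gutzwiller amplitude
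\begin{equation}
 d_p=\frac{\ell_p^0}{4\pi\sinh(\ell_p/2)}\;.
\end{equation}
To extract amplitudes from the spectrum, fix a smooth window $\omega\ge0$ with support in $(1,2)$ and integral one. For weights $a_j$ put
\begin{equation}
 R_T[a_j](\ell)=\frac1T\sum_ja_j\,e^{it_j\ell}\,\omega(t_j/T)\;.
\label{R}
\end{equation}
A term $2d\cos(t\ell)$ in the weighted density contributes $d$ to the limit of (\ref{R}), and a smooth background contributes nothing when $\ell>0$. The product rule therefore asserts that, at every orbit length $\ell$,
\begin{equation}
 \lim_{T\to\infty}R_T[f({\bf A}_j)](\ell)\stackrel{?}{=}\sum_{\ell_p=\ell}d_p\,f(\langle{\bf A}\rangle_p)\;.
\label{MW}
\end{equation}

We use the following conventions. The length $\ell>0$ is fixed, $T$ is large, and $\epsilon>0$ is arbitrarily small. We put $P=T^\eta$, where $0<\eta<1/100$ is chosen at the end. We write $U\ll V$ for $U=O(V)$, and $U\preceq V$ for $U=O(P^CV)$ with an absolute exponent $C$. Implied constants may depend on $\epsilon,\eta,\ell,\omega,f$ and the observables. A quantity is {\em negligible} if it decays faster than every power of $T$.

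\subsection{Known results}
\label{known:sec}
{\em (i) Hecke theory} \cite{Iwa,HL}. The $\lambda_j(n)$ are real, $\lambda_j(n)\ll n^{1/2+\epsilon}$, and
\begin{gather}
 \lambda_j(a)\lambda_j(b)=\sum_{d|(a,b)}\lambda_j(ab/d^2)\;,\label{Hecke}\\
 u_j(z)={\cal N}_j\sqrt y\sum_{n\ne0}\lambda_j(n)K_{it_j}(2\pi|n|y)e^{2\pi inx}\;,\qquad|{\cal N}_j|^2=\frac{2\cosh\pi t_j}{L_j}\;.\label{Fourier}
\end{gather}
Here $\lambda_j(-n)=\pm\lambda_j(n)$ according to the parity of $u_j$, and $L_j=L(1,\sym u_j)$ satisfies $t_j^{-\epsilon}\ll L_j\ll t_j^\epsilon$.

{\em (ii) Quantum variance} \cite{LS}. For centered $A$,
\begin{equation}
 \sum_{t_j\le2T}A_j^2\ll T^{1+\epsilon}\;.
\label{LS}
\end{equation}

{\em (iii) Duke's theorem} \cite{Duke}, in the effective form of Jung and Sardari \cite{JS}. Let ${\cal C}_D$ be the union of the closed geodesics attached to the classes of primitive integral binary quadratic forms of non-square discriminant $D>0$. Its length is $O(D^{1/2+\epsilon})$, and the mean of a centered observable over ${\cal C}_D$ is $O(D^{-25/512+\epsilon})$.

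{\em (iv) Scattering states} \cite{LS,Young}. Let $E(z,s)$ be the Eisenstein series, $E^*(z)$ its constant Laurent coefficient at $s=1$, and $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For compactly supported $A$ and $|t|\ge1$,
\begin{equation}
 {\cal E}_A(t)\equiv\int_XA\,|E(z,\tfrac12+it)|^2d\Omega=4\bar A\,{\rm Re}\frac{\xi'}{\xi}(1+2it)+c_A+O(|t|^{-1/7})\;,
\label{Eis}
\end{equation}
where $c_A$ does not depend on $t$. For centered $A$ it is
\begin{equation}
 c_A=2\int_XA\,E^*d\Omega\;.
\label{cA}
\end{equation}
Since this value matters below, we recall its origin. With $\varphi$ the scattering coefficient at $\frac12+it$, the function
\[
 |E(z,\tfrac12+it)|^2-2E^*(z)-2\,{\rm Re}[\bar\varphi E(z,1+2it)]
\]
is square integrable. By the Rankin--Selberg method and subconvexity, its components along the non-constant spectrum are $O(|t|^{-1/6+\epsilon})$, with polynomial dependence on the spectral parameter. A centered $A$ is orthogonal to the constant component, and its integral against $E(z,1+2it)$ decays rapidly in $t$.

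{\em (v) Zero density} \cite[Theorem 1.1]{HT}. Let $\psi$ be trivial or a Hecke cusp form $u_i$ with $t_i\le T^{1/10}$. The functions $L(s,\sym u_j\times\psi)$ with $T\le t_j\le2T$ have altogether $O(T^{c(1-\sigma)+\epsilon})$ zeros in ${\rm Re}\,s\ge\sigma$, $|{\rm Im}\,s|\le T$. The constant $c$ is absolute and the bound is uniform in $\psi$.

We need two standard consequences of (v), cf.\ Refs.~\cite{Luo,SZ} and \cite{BTZ,HT2}, respectively. There are $O(T^{1/5})$ choices of $\psi$. Hence there is an absolute $\beta>0$ such that, apart from $O(T^{1/2})$ {\em exceptional} states $j$, none of these functions vanishes in ${\rm Re}\,s\ge1-2\beta$, $|{\rm Im}\,s|\le T$. For the other states, the Borel--Carath\'eodory and three circles theorems applied to $\log L$ give
\begin{equation}
 L(s,\sym u_j\times\psi)^{\pm1}\ll T^\epsilon\qquad({\rm Re}\,s\ge1-\beta,\ |{\rm Im}\,s|\le T/2)\;.
\label{Lbound}
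\end{equation}

The first consequence is a short approximation to $1/L_j$. With $\mu$ the M\"obius function, the Euler product gives
\[
 \frac1{2\pi i}\int_{(2)}\frac{\Gamma(s)P^{s/2}\,ds}{L(1+s,\sym u_j)}=\sum_{a,b,c}\frac{\mu^2(abc)\mu(ac)\lambda_j(a^2b^2)}{ab^2c^3}\,e^{-ab^2c^3/\sqrt P}\;.
\]
The terms with $ab^2c^3>P$ are negligible. Moving the part $|{\rm Im}\,s|\le T/2$ of the contour to ${\rm Re}\,s=-\beta$, we find for non-exceptional $j$
\begin{equation}
 L_jM_j=1+O(P^{-\beta/2}T^\epsilon)\;,\qquad M_j=\sum_{k\le P}b_k\lambda_j(k^2)\;,
\label{moll}
\end{equation}
with coefficients $b_k\ll1$ that do not depend on $j$.

The second consequence is a bound for individual matrix elements. By (\ref{Lbound}), the functional equation and the Phragm\'en--Lindel\"of principle, both $L(\frac12,\sym u_j\times u_i)$ and $|L(\frac12+ir,\sym u_j)|^2$ are $O(T^{1-2\beta+\epsilon})$ for $t_i,|r|\le T^{1/10}$, up to fixed powers of $t_i$ and $1+|r|$. Watson's formula \cite{Wat} and the Rankin--Selberg formula bound the squared components of $|u_j|^2$ along $u_i$ and $E(z,\frac12+ir)$ by $T^{-1+\epsilon}$ times these values, again up to such powers. The spectral components of a centered $A$ decay rapidly, and therefore
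\begin{equation}
 A_j\ll T^{-\beta+\epsilon}\qquad\mbox{for non-exceptional }j\;.
\label{small}
\end{equation}

\subsection{Hecke operator extension of the trace formula}
Trace formulas containing an observable, with or without a Hecke operator, appear in Refs.~\cite{Zel92,Biro,Nel}. We need a version that is uniform in the index of the Hecke operator.

For $T^{1/20}\le N\le T$, let ${\cal W}(N)$ be the class of smooth functions $W$ supported in $[T,2T]$ with $W^{(\alpha)}\ll_\alpha N^{-\alpha}$ for all $\alpha\ge0$. Given $W\in{\cal W}(N)$, put
\[
 h(t)=e^{i|t|\ell}W(|t|)\;,\qquad g(u)=\frac1{2\pi}\int h(t)e^{-itu}dt\;.
\]
The function $g$ is even, and integration by parts gives
\begin{equation}
 g(u)\ll_\alpha T(1+N|u-\ell|)^{-\alpha}\qquad(u\ge0)\;.
\label{g1}
\end{equation}
Since $h$ vanishes for $|t|<T$, Parseval's formula shows that
\begin{equation}
 \int g\phi\,du\ \mbox{ is negligible if $\phi$ has bounded support and }\phi^{(\alpha)}\ll_\alpha(T/P)^\alpha\;.
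\label{g2}
\end{equation}

A compactly supported observable can be written as $A(z)=\sum_{\gamma\in\Gamma}F(\gamma z)$ with $F\in C_c^\infty(\HH)$. For a discriminant $D>0$ define
\begin{equation}
 \Pi(D)=\sum_Q\int_{S_Q}F\,ds=\sum_{Q\bmod\Gamma}\int_{\Gamma_Q\backslash S_Q}A\,ds\;.
\end{equation}
Here $Q$ runs over all integral binary quadratic forms of discriminant $D$, $S_Q$ is the geodesic joining the roots of $Q$, and $\Gamma_Q$ is the stabilizer of $Q$.

\stm{Lemma 1}{\em Let $1\le\nu\le T^3$ be an integer and $\tau_t(\nu)=\sum_{ab=\nu}(a/b)^{it}$. For integers $r>2\sqrt\nu$ put $D_r=r^2-4\nu$ and define $\ell_r>0$ by $2\cosh(\ell_r/2)=r/\sqrt\nu$. Then}
\begin{multline}
 \sum_jA_j\lambda_j(\nu)h(t_j)=\sum_{|\ell_r-\ell|\le P/N}g(\ell_r)\frac{\Pi(D_r)}{\sqrt{D_r}}-\frac1{4\pi}\int h(t)\tau_t(\nu){\cal E}_A(t)\,dt\\
 +O\left(\nu^\epsilon\,\frac TN\Big(1+\frac{P\sqrt\nu}N\Big)\right)\;.
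\label{trace}
\end{multline}

\pf Multiply $g$ by a fixed even cutoff that equals one near $\pm\ell$ and is supported in $\ell/2<|u|<2\ell$. On the real line this changes $h$ by $O(T^{-\alpha}(1+|t|)^{-\alpha})$ for every $\alpha$, so its effect on (\ref{trace}) is negligible. Properties (\ref{g1}) and (\ref{g2}) are preserved. Put $v(z,z')=\sinh^2[{\rm dist}(z,z')/2]$ and
\[
 \kappa(v)=-\frac1{2\pi}\int_0^\infty g'(u)\,[\sinh^2(u/2)-v]_+^{-1/2}du\;.
\]
Applying the $\nu$th Hecke operator to the spectral expansion of the automorphic kernel \cite[Sec.~1.8 and Theorem 7.4]{Iwa}, and integrating against $F$ on the diagonal, gives
\begin{equation}
 \sum_jA_j\lambda_j(\nu)h(t_j)+\bar A\,\tau_{i/2}(\nu)h(i/2)+\frac1{4\pi}\int h(t)\tau_t(\nu){\cal E}_A(t)\,dt=\frac1{\sqrt\nu}\sum_\gamma I(\gamma)\;.
\label{pretrace}
\end{equation}
Here $\gamma$ runs over integer matrices of determinant $\nu$ up to sign, and
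\begin{gather*}
 I(\gamma)=\int_\HH F(z)\,\kappa(v(z,\gamma z))\,d\Omega=-\frac1{2\pi}\int_0^\infty g'(u)J(u)\,du\;,\\
 J(u)=\int_\HH F(z)\,[\sinh^2(u/2)-v(z,\gamma z)]_+^{-1/2}d\Omega\;.
\end{gather*}
The term with $h(i/2)=\int g(u)\cosh(u/2)\,du$ is negligible by (\ref{g2}). Since $F$ and $\kappa$ have compact support, $I(\gamma)$ vanishes unless $\gamma/\sqrt\nu$ lies in a fixed compact set. Thus only polynomially many $\gamma$ occur, and the following bounds on $J$ are uniform. Let $\ell_\gamma$ be the translation length of $\gamma$, with $\ell_\gamma=0$ if $\gamma$ is not hyperbolic.

Suppose first that $\ell_\gamma\le\ell/4$. The convex function ${\rm dist}(z,\gamma z)$ has no critical point at which it is $\ge\ell/3$. The image of $F\,d\Omega$ under this function therefore has a smooth density above $\ell/3$, and $J$ is smooth on $[\ell/2,2\ell]$. By (\ref{g2}), $I(\gamma)$ is negligible.

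Suppose now that $\ell_\gamma>\ell/4$. Use as coordinates the arc length $s$ along the axis of $\gamma$ and the hyperbolic sine $w$ of the signed distance from it. Then $d\Omega=dw\,ds$ and $v(z,\gamma z)=(1+w^2)\sinh^2(\ell_\gamma/2)$. With $a(w)=\int F\,ds$, we find $J=0$ for $u<\ell_\gamma$ and
\[
 J(u)=\frac1{\sinh(\ell_\gamma/2)}\int_{-1}^1\frac{a(w_0\vartheta)\,d\vartheta}{\sqrt{1-\vartheta^2}}\;,\qquad w_0^2=\frac{\sinh^2(u/2)}{\sinh^2(\ell_\gamma/2)}-1\;,
\]
for $u>\ell_\gamma$. The integral is smooth and even in $w_0$, so $J$ is smooth on $[\ell_\gamma,\infty)$. Integration by parts yields
\begin{equation}
 I(\gamma)=\frac{g(\ell_\gamma)\,a(0)}{2\sinh(\ell_\gamma/2)}+\frac1{2\pi}\int_{\ell_\gamma}^\infty g(u)J'(u)\,du\;.
\label{orb}
\end{equation}
The last term is always $O(T/N)$ by (\ref{g1}). If $\ell_\gamma>\ell+P/N$, both terms are negligible by (\ref{g1}). They are also negligible if $\ell_\gamma<\ell-P/N$. Indeed, (\ref{g1}) then allows us to cut $J'$ off smoothly to $|u-\ell|<P/N$, and (\ref{g2}) applies.

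There remain $O(1+P\sqrt\nu/N)$ values of the trace $r>0$, and $\ell_\gamma=\ell_r$ for each. For given $r$, the relevant matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have entries $O(\sqrt\nu)$ and satisfy $bc=a(r-a)-\nu$. The right side vanishes for at most two values of $a$, so the divisor bound leaves $O(\nu^{1/2+\epsilon})$ matrices. This gives the error term in (\ref{trace}).

Finally, $\gamma\mapsto Q=[c,d-a,-b]$ is a bijection from the matrices of trace $r$ onto the forms of discriminant $D_r$, and $S_Q$ is the axis of $\gamma$. Since $2\sqrt\nu\sinh(\ell_r/2)=\sqrt{D_r}$, the first terms of (\ref{orb}) add up to the first sum in (\ref{trace}).\eop

Taking $\nu=1$, $N=T$ and $W(t)=\omega(t/T)$, we recover the known linear formula
\begin{equation}
 R_T[A_j](\ell)=\sum_{\ell_p=\ell}d_p\langle A\rangle_p+d_\infty(\ell)\,\bar A+O(T^{-1/7})\;.
\label{linear}
\end{equation}
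Here $d_\infty(\ell)=\Lambda(n)/(\pi n)$ if $\ell=2\log n$ for an integer $n$, with $\Lambda$ the von Mangoldt function, and $d_\infty(\ell)=0$ otherwise. To see this, note that, up to negligible terms, $g(\ell)=T/2\pi$ and $g$ vanishes at any other fixed $u\ge0$. For $A=1$, Eq.~(\ref{linear}) is then Selberg's trace formula \cite{Hej}, in which the integral of $h$ against ${\rm Re}\,\xi'/\xi$ produces $d_\infty$. For compactly supported $A$ it follows from (\ref{trace}) and (\ref{Eis}), where the same integral occurs. By linearity it holds for admissible $A$. The scattering term $d_\infty$ vanishes at all orbit lengths, because $e^{\ell_p/2}$ is irrational.

\subsection{Hecke operators of large index}
We now show that the two main terms in (\ref{trace}) nearly cancel when $A$ is centered and $\sqrt\nu$ is comparable with $N$. It helps to choose $F$ suitably. Put $F_m(y)=\int_{\mathbb R}F(x+iy)e^{-2\pi imx}dx$.

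\stm{Lemma 2}{\em If $A$ is centered, $F$ can be chosen so that $F_0\equiv0$.}

\pf Any initial choice of $F$ has integral zero over $\HH$, and is therefore the divergence of a smooth compactly supported vector field. The pullback of $\partial_x$ by an element of $\Gamma$ with bottom row $(c,d)$ is the divergence-free field given by the complex number $(cz+d)^2$. The three fields $Y_1=1$, $Y_2=z^2$, $Y_3=(z+1)^2$ arise in this way from some $\gamma_1,\gamma_2,\gamma_3$. They span every tangent plane, because $Y_3-Y_2-Y_1=2z$ is not real.

Hence $F={\rm div}\sum_i\phi_iY_i=\sum_iY_i\phi_i$ with $\phi_i\in C_c^\infty(\HH)$. Since $Y_i\phi_i=[\partial_x(\phi_i\circ\gamma_i^{-1})]\circ\gamma_i$, the function $\partial_x\sum_i\phi_i\circ\gamma_i^{-1}$ has the same sum over $\Gamma$ as $F$. Its integral over $x$ vanishes.\eop

We make this choice from now on.

\stm{Lemma 3}{\em If $A$ is centered, then $\Pi(D)/\sqrt D=O(D^{-1/25})$ when $D$ is not a square, and $\Pi(D)/\sqrt D=c_A+O(D^{-1/25})$ when $D$ is a square.}

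\pf For non-square $D$, $\Pi(D)$ is the sum of the integrals of $A$ over the sets ${\cal C}_{D/e^2}$, where $e$ runs over the integers for which $D/e^2$ is a discriminant. The claim follows from (iii).

For square $D$ the geodesics run from the cusp to itself. Such geodesics are known to equidistribute \cite{DS}, but we need the lower order term. Let $\hat A_n(y)=\int_0^1A(x+iy)e^{-2\pi inx}dx$, which vanishes for large $y$. The Fourier expansion of a Poincar\'e series \cite{Iwa} gives, with $z=x+iy$,
\[
 \hat A_n(y)=F_n(y)+\sum_{m\ne0}\sum_{c\ge1}S(m,n;c)\int_{\mathbb R}F_m\Big(\frac y{c^2|z|^2}\Big)\exp\Big[-2\pi i\Big(\frac{mx}{c^2|z|^2}+nx\Big)\Big]dx\;.
\]
Only $c\ll y^{-1/2}$ and $|x|\ll\sqrt y/c$ contribute, and $F_m$ decays rapidly in $m$. Weil's bound $S(m,n;c)\ll|m|^{1/2}c^{1/2+\epsilon}$ for the Kloosterman sums thus gives $\hat A_n(y)\ll y^{1/5}$, uniformly in $n$. Moreover, all covariant derivatives of $A$ are bounded. Hence $y^4\partial_x^4A$ is bounded, and $\hat A_n(y)\ll(1+|n|y)^{-4}$. The geometric mean of the two bounds is
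\begin{equation}
 \hat A_n(y)\ll y^{1/10}(1+|n|y)^{-2}\;.
\label{horo}
\end{equation}
Unfolding gives $\int_XA\,E(z,s)\,d\Omega=\int_0^\infty\hat A_0(y)y^{s-2}dy$. Letting $s\to1$ and using (\ref{cA}), we obtain $c_A=2\int_0^\infty\hat A_0(y)\,dy/y$.

The classes of forms of square discriminant $D$ are represented by $[0,-\sqrt D,b]$ with $b$ modulo $\sqrt D$, and their stabilizers are trivial. Therefore
\[
 \Pi(D)=\sum_{q|\sqrt D}\ \sum_{\substack{b\bmod q\\(b,q)=1}}\int_0^\infty A\Big(\frac bq+iy\Big)\frac{dy}y\;.
\]
If $b\bar b\equiv1\pmod q$, the points $b/q+iy$ and $-\bar b/q+i/(q^2y)$ are equivalent under $\Gamma$. The sum over $b$ thus equals
\[
 2\sum_nS(0,n;q)\int_{1/q}^\infty\hat A_n(y)\frac{dy}y\;.
\]
By (\ref{horo}), the term $n=0$ is $\phi(q)[c_A+O(q^{-1/10})]$, with $\phi$ Euler's function. For the other terms we use $|S(0,n;q)|\le(n,q)$ and $\sum_{n\ne0}(n,q)(1+|n|y)^{-2}\ll q^\epsilon/y$, and find that they contribute $O(q^{9/10+\epsilon})$. Summing over $q$ gives $\Pi(D)=c_A\sqrt D+O(D^{9/20+\epsilon})$.\eop

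\stm{Lemma 4}{\em Let $A$ be centered, $W\in{\cal W}(N)$, and $P^{-3}N\le\sqrt\nu\le P^3N$. Then}
\begin{equation}
 \sum_jA_j\lambda_j(\nu)\,e^{it_j\ell}\,W(t_j)\preceq TN^{-2/25}\;.
\label{key}
\end{equation}

\pf The error term in (\ref{trace}) is $\preceq T/N$. The number of values of $r$ is $\preceq1$, and each $D_r$ is of order $\nu$. The number $D_r$ is a square exactly when $r=a+b$ with $ab=\nu$ and $a>b$, and then $\ell_r=\log(a/b)$. By Lemma 3 and (\ref{g1}), the first sum in (\ref{trace}) equals
\begin{equation}
 c_A\sum_{ab=\nu,\ a>b}g(\log(a/b))
\label{cancel}
\end{equation}
up to an error $\preceq T\nu^{-1/25}$. On the other hand, (\ref{Eis}) gives
\[
 \frac1{4\pi}\int h(t)\tau_t(\nu){\cal E}_A(t)\,dt=\frac{c_A}2\sum_{ab=\nu}g(\log(a/b))+O(T^{6/7+\epsilon})\;.
\]
Since $g$ is even and $g(0)$ is negligible, this main term is again (\ref{cancel}). The two cancel in (\ref{trace}).\eop

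\section{Non-trace type formulas}
\label{nontrace:sec}
A product of two matrix elements splits as
\[
 A_jB_j=\bar A\bar B+\bar A\tilde B_j+\bar B\tilde A_j+\tilde A_j\tilde B_j\;.
\]
The first three terms are covered by (\ref{linear}), so the content of the product rule lies in the last one. This term cannot be dismissed because of its size. Its amplitude at $\ell=0$ is the quantum variance, which is of the same order as a periodic orbit amplitude \cite{SZ}. The following theorem shows that it nevertheless contributes at no $\ell>0$.

\stm{Theorem 1}{\em There is an absolute constant $\delta>0$ with the following property. Let ${\bf A}=(A,B,\dots)$ be finitely many admissible observables on the modular surface, and let $f$ be three times continuously differentiable. Then, for every $\ell>0$,}
\begin{equation}
 R_T[f({\bf A}_j)](\ell)=\sum_{\ell_p=\ell}d_p\Big[f(\bar{\bf A})+\nabla f(\bar{\bf A})\cdot(\langle{\bf A}\rangle_p-\bar{\bf A})\Big]+d_\infty(\ell)f(\bar{\bf A})+O(T^{-\delta})\;.
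\label{main}
\end{equation}

For a product of two matrix elements the orbit amplitude is therefore
\begin{equation}
 d_p^{(A,B)}=\big[\langle A\rangle_p\langle B\rangle_p-(\langle A\rangle_p-\bar A)(\langle B\rangle_p-\bar B)\big]\,d_p\;.
\label{two}
\end{equation}
All $d_p$ are positive. Hence the product rule (\ref{MW}) holds for $A_j^2$ at an orbit length $\ell$ {\em if and only if} $\langle A\rangle_p=\bar A$ for every orbit of that length. For example, take a centered $A$ that equals one on the shortest closed geodesic. The product rule predicts the full Gutzwiller amplitude for $A_j^2$, whereas the true amplitude is zero.

The formula of Ref.~\cite{MW} for matrix element fluctuations changes as well. The variance in a state is ${\rm Var}_jA=(\tilde A^2)_j-(\tilde A_j)^2$. Applying (\ref{linear}) to the first term and (\ref{main}) to the second, we obtain at every orbit length
\begin{equation}
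 R_T[{\rm Var}_jA](\ell)=\sum_{\ell_p=\ell}d_p\big[{\rm Var}_pA+(\langle A\rangle_p-\bar A)^2\big]+O(T^{-\delta})\;,
\label{var}
\end{equation}
where ${\rm Var}_pA=\langle A^2\rangle_p-\langle A\rangle_p^2$ is the weight given by the product rule.

In the following we prove Theorem 1 and then turn to systems without arithmetic structure.

\subsection{Modular surface}
\subsubsection{A matrix element as a sum of Hecke eigenvalues}
Let $B$ be centered, and let $F$ now be the function that Lemma 2 provides for $B$. As in Refs.~\cite{LS,Zhao}, we insert (\ref{Fourier}) into $B_j=\int_\HH F|u_j|^2d\Omega$. Since $F_0=0$, this gives
\begin{gather}
 L_jB_j=\sum_{\substack{n,n'\ne0\\n\ne n'}}\lambda_j(n)\lambda_j(n')V_{n,n'}(t_j)\;,\label{unfold}\\
 V_{n,n'}(t)=2\cosh(\pi t)\int_0^\infty F_m(y)K_{it}(2\pi|n|y)K_{it}(2\pi|n'|y)\frac{dy}y\;,\qquad m=n'-n\;.\nonumber
\end{gather}
The Mellin transform $\Phi_m(s)=\int F_m(y)y^{-s-1}dy$ decays faster than any power of $|m|+|s|$ on each vertical line. Mellin inversion, formula 6.576.4 of Ref.~\cite{GR}, and Euler's integral for the hypergeometric function yield, for any $\sigma>0$,
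\[
 V_{n,n'}(t)=\frac1{2\pi i}\int_{(\sigma)}\frac{\Phi_m(s)G(s,t)}{4\pi^s}\int_0^1\frac{[\vartheta(1-\vartheta)]^{s/2-1}}{q^{s/2}}\Big(\frac{|nn'|}q\Big)^{it}d\vartheta\,ds\;.
\]
Here $q=(1-\vartheta)n^2+\vartheta n'^2$ and $G(s,t)=\cosh(\pi t)\Gamma(\frac s2+it)\Gamma(\frac s2-it)$.

By Stirling's formula, $\partial_t^\alpha G(s,t)$ is bounded for $t\ge1$ by $t^{\sigma-1-\alpha}$ times a polynomial in $|s|$ that depends only on $\alpha$ and $\sigma$. With $n_0=\min(|n|,|n'|)$ we have $q\ge n_0^2$ and $|\log(|nn'|/q)|\le|m|/n_0$. Hence, for $T\le t\le2T$ and any fixed $\alpha\ge0$ and $\sigma,K>0$,
\begin{equation}
 \partial_t^\alpha V_{n,n'}(t)\ll\frac1{|m|^KT}\Big(\frac T{n_0}\Big)^\sigma\Big(\frac1T+\frac{|m|}{n_0}\Big)^\alpha\;.
\label{Vbound}
\end{equation}

Taking $K$ or $\sigma$ large shows that the terms of (\ref{unfold}) with $|m|>P$ or $n_0>PT$ are negligible. For the other terms we take $\sigma=\epsilon$. Those with $n_0<T^{1/10}$ contribute $O(T^{-4/5+\epsilon})$, by the bound for $\lambda_j(n)$ in (i). In the remaining terms $n$ and $n'$ have the same sign, so that $\lambda_j(n)\lambda_j(n')=\lambda_j(n_0)\lambda_j(n_0+|m|)$. Collecting equal terms, we obtain for $T\le t_j\le2T$
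\begin{equation}
 \omega(t_j/T)L_jB_j=\frac PT\sum_{1\le m\le P}\ \sum_{T^{1/10}\le n\le PT}\lambda_j(n)\lambda_j(n+m)W_{m,n}(t_j)+O(T^{-3/4})\;.
\label{expand}
\end{equation}
By (\ref{Vbound}), $W_{m,n}\in{\cal W}(n/P)$ uniformly in $m$ and $n$.

\subsubsection{Products of two matrix elements}
Let $A$ and $B$ be centered. We claim that
\begin{equation}
 \Sigma\equiv\sum_jA_jB_j\,e^{it_j\ell}\,\omega(t_j/T)\ll T^{1-\delta}\;.
\label{bilinear}
\end{equation}
First insert the factor $L_jM_j$ of (\ref{moll}) into each term. By (\ref{LS}) and the Cauchy--Schwarz inequality, this changes the sum over non-exceptional states by $O(P^{-\beta/2}T^{1+\epsilon})$. It changes the sum over exceptional states by $\preceq T^{1/2}$, since $A_j$ and $B_j$ are bounded and $L_jM_j\preceq1$.

Next substitute (\ref{expand}). Its error term contributes $\preceq T^{-3/4}\sum_{t_j\le2T}|A_j|\preceq T^{3/4}$, again by (\ref{LS}). What remains is
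\begin{equation}
 \frac PT\sum_{k,m\le P}b_k\sum_{T^{1/10}\le n\le PT}\ \sum_jA_j\,\lambda_j(k^2)\lambda_j(n)\lambda_j(n+m)\,e^{it_j\ell}\,W_{m,n}(t_j)\;.
\label{avg}
\end{equation}
By two applications of (\ref{Hecke}), the product of the three Hecke eigenvalues is a sum of $\preceq1$ terms $\lambda_j(\nu)$, with
\[
 \nu=\frac{k^2n(n+m)}{(de)^2}\;,\qquad d\,|\,m\;,\quad e\,|\,k^2\;.
\]
The list of these $\nu$ does not depend on $j$. Each satisfies $n/P^3\le\sqrt\nu\le2Pn$, so Lemma 4 applies with $N=n/P$. The sum over $j$ in (\ref{avg}) is therefore $\preceq Tn^{-2/25}$, and the whole of (\ref{avg}) is $\preceq T^{23/25}$. Altogether,
\[
 \Sigma\ll P^{-\beta/2}T^{1+\epsilon}+P^CT^{23/25}
\]
with an absolute exponent $C$. We now fix $\eta$ so small that $C\eta\le1/25$. This proves (\ref{bilinear}) with $\delta=\beta\eta/3$.

\subsubsection{Smooth functions of matrix elements}
The vectors ${\bf A}_j$ lie in a bounded set. With $H$ the Hessian of $f$ at $\bar{\bf A}$, Taylor's theorem gives
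\[
 f({\bf A}_j)=f(\bar{\bf A})+\nabla f(\bar{\bf A})\cdot\tilde{\bf A}_j+\tfrac12\tilde{\bf A}_j\cdot H\tilde{\bf A}_j+O(|\tilde{\bf A}_j|^3)\;.
\]
By (\ref{linear}), the first two terms produce the main term of (\ref{main}). By (\ref{bilinear}), the quadratic term contributes $O(T^{-\delta})$. For the remainder, (\ref{LS}) and (\ref{small}) give
\[
 \frac1T\sum_{T\le t_j\le2T}|\tilde{\bf A}_j|^3\ll T^{-\beta+\epsilon}+T^{-1/2}\;,
\]
where the last term comes from the exceptional states. This completes the proof of Theorem 1.\eop

\subsection{Compact manifolds of negative curvature}
One might suspect that the product rule fails only because of the Hecke symmetries. To test this, let ${\cal M}$ be any closed connected Riemannian manifold of negative sectional curvature. Take any orthonormal eigenbasis of the Laplacian, with eigenvalues $t_j^2$, and define $R_T$ by (\ref{R}). There are finitely many periodic orbits of each length. Their Maslov indices vanish, so their Gutzwiller amplitudes $d_p$ are positive.

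Hortikar and Srednicki \cite{HS} completed the product rule with an explicit smooth term, based on the variance formula of Feingold and Peres \cite{FP}. For $\bar A=0$ it states that
\begin{equation}
 \lim_{T\to\infty}R_T[A_j^2](0)\stackrel{?}{=}c_0\int_{-\infty}^\infty C_A(u)\,du\;,
\label{FP}
\end{equation}
where $C_A$ is the classical autocorrelation function and $c_0$ is a constant independent of $A$.

\stm{Theorem 2}{\em Let $\ell$ be the length of any periodic orbit on ${\cal M}$.

(a) There are smooth functions $A$ on ${\cal M}$ and $f$ on $\mathbb R$ for which (\ref{MW}) is false.

(b) For any value of $c_0$ there is a smooth $A$ on ${\cal M}$ with $\bar A=0$ for which (\ref{FP}) and the product rule (\ref{MW}) for $A_j^2$ do not both hold.}

\pf Let $Z\subset{\cal M}$ be the union of the closed geodesics of length $\ell$.

(a) Choose a smooth $A\ge0$ whose zero set is $Z$. Suppose that $A_j\to0$ along a subsequence. Any semiclassical measure of this subsequence is invariant under the geodesic flow and supported above $Z$. It is thus carried by finitely many periodic orbits and has zero entropy. This contradicts Anantharaman's theorem \cite{Ana} that every semiclassical measure on ${\cal M}$ has positive entropy. Hence $A_j\ge c>0$ for all large $j$. Take a smooth $f$ with $f(0)=1$ that vanishes on $[c,\infty)$. Then the left side of (\ref{MW}) is zero, while the right side is $\sum_{\ell_p=\ell}d_p>0$.

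(b) For small $\varepsilon$, choose a smooth function $0\le a\le1$ that equals one on $Z$, vanishes at distances greater than $\varepsilon$ from $Z$, and has gradient $O(1/\varepsilon)$. Put $A=a-\bar a$. Then $\langle A\rangle_p=1-O(\varepsilon)$ for $\ell_p=\ell$, and $|C_A(u)|\le C_A(0)\ll\varepsilon$. The geodesic flow mixes $C^1$ observables exponentially \cite{Liv}, so that also $C_A(u)\ll\varepsilon^{-2}e^{-c|u|}$ for some $c>0$. Hence $\int C_A\,du\ll\varepsilon\log(1/\varepsilon)$.

Since $A_j^2\ge0$ and $\omega\ge0$, we have $|R_T[A_j^2](\ell)|\le R_T[A_j^2](0)$. If (\ref{MW}) and (\ref{FP}) both held, it would follow that
\[
 (1-O(\varepsilon))\sum_{\ell_p=\ell}d_p\ll\varepsilon\log(1/\varepsilon)\;,
\]
with constants independent of $\varepsilon$. This is false for small $\varepsilon$.\eop

\section{Conclusion and outlook}
\label{concl:sec}
We have determined the periodic orbit amplitudes of densities of states weighted with smooth functions of diagonal matrix elements on the modular surface. An orbit is weighted with the linearization (\ref{weight}) of the function at the phase space means, and the nonlinear part of the function produces no recurrence at any length. This disproves the product rule of Refs.~\cite{MW,HS} as a general statement about chaotic systems, already for two factors. In the formula for matrix element fluctuations, the variance along the orbit must be replaced with the mean square deviation from the phase space mean, Eq.~(\ref{var}).

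The discrepancy can be understood as an exchange of limits. The diagonal part of an operator is its average over infinite time. If the semiclassical limit is taken at a fixed averaging time, which is sent to infinity afterwards, each factor becomes an orbit mean, as in Ref.~\cite{HS}. Diagonal matrix elements require the opposite order, and Theorem 1 shows that the two orders give different answers.

Theorem 1 is proved for the Hecke basis and for admissible functions of position, and we have not tried to optimize $\delta$. Our results do not address the integrable version of the product rule. Nor have we reanalyzed the numerical spectra of the hydrogen atom in a magnetic field in Ref.~\cite{MW}. The two rules differ only at second order in $\langle A\rangle_p-\bar A$, so a sensitive numerical test should use observables with zero phase space mean that are concentrated near one short orbit.

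We expect the weight (\ref{weight}) to remain valid for momentum dependent observables and for uniformly hyperbolic systems without arithmetic symmetries. Theorem 2 excludes the general product rule on all compact manifolds of negative curvature, but a proof of (\ref{weight}) there would need a substitute for the Hecke operators and remains open.

\end{document}
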